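\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bfseries Ball Rigidity of Critical Sets for the Best Fractional Sobolev Constant: Arbitrary Sets of Finite Measure\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By results of Djitte, Fall, and Weth and of Deng, a bounded $C^3$ domain that locally minimizes the best subcritical fractional Sobolev constant $\lambda_{s,p}$ at fixed volume is a ball. We remove regularity, openness, and boundedness from this statement. For all $0<s<1$ and $1\le p<2_s^*$, a measurable set of finite positive measure that is critical for $\lambda_{s,p}$ under smooth volume-preserving deformations is a ball up to a null set. This is a case of a fractional Serrin theorem for weak solutions of $(-\Delta)^su=f(u)$ in measurable sets, with $f$ merely continuous. The proof does not use moving planes. We dilate each chord of each superlevel set of $u$ about its own midpoint and obtain an inequality in which equality forces radial symmetry. Equality then follows from the Pohozaev identity. Boundary regularity is replaced by an optimal $C^s$ estimate and a classification of blow-ups along almost every line.
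\end{abstract}

\noindent\textbf{Keywords:} fractional Laplacian; critical shapes; overdetermined problem; Pohozaev identity; monotonicity formula; rough domains

\section{Introduction}

Throughout, $N\ge1$ and $0<s<1$. The energy of $(-\Delta)^s$ is
\[
[u]_s^2=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(\xi))^2}{|x-\xi|^{N+2s}}\,dx\,d\xi,
\qquad c_{N,s}=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},
\]
and $\mathcal E_s$ is the associated bilinear form. Put $2_s^*=2N/(N-2s)$ if $N>2s$ and $2_s^*=\infty$ otherwise. For a measurable set $\Omega$ with $0<|\Omega|<\infty$ and for $1\le p<2_s^*$, let
\begin{gather}
\mathcal H^s(\Omega)=\{u\in H^s(\R^N):u=0\text{ a.e.\ in }\R^N\setminus\Omega\},\notag\\
\lambda_{s,p}(\Omega)=\inf\bigl\{[u]_s^2:u\in\mathcal H^s(\Omega),\ \|u\|_{L^p}=1\bigr\}.\label{eq:lambda}
\end{gather}
For bounded open sets with continuous boundary, $\mathcal H^s(\Omega)$ is the closure $\mathcal H_0^s(\Omega)$ of $C_c^\infty(\Omega)$, so this is the constant studied in \cite{DFW,Deng}. Remark~\ref{rem:closure} discusses $\mathcal H_0^s(\Omega)$ for rougher open sets.

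A \emph{deformation} is a smooth family $\Phi_t$ of diffeomorphisms of $\R^N$, equal to the identity for $t=0$ and outside a fixed compact set. We call $\Omega$ a \emph{local minimizer} if every deformation with $|\Phi_t(\Omega)|=|\Omega|$ satisfies $\lambda_{s,p}(\Phi_t(\Omega))\ge\lambda_{s,p}(\Omega)$ for small $|t|$. We call $\Omega$ \emph{critical} if this inequality holds up to an error $o(|t|)$.

Djitte, Fall, and Weth \cite{DFW} showed that bounded $C^3$ local minimizers are balls when $p=1$ or $p\ge2$. They combined a Hadamard formula with the moving-plane theorem of Fall and Jarohs \cite{FJ}, which needs a locally Lipschitz nonlinearity and at least a $C^2$ boundary. For $1<p<2$, Djitte and Minlend \cite{DM} treated convex $C^{1,1}$ domains, and Deng \cite{Deng} treated all bounded $C^3$ domains. All these proofs use the smoothness of $\partial\Omega$, both to derive a boundary condition and to exploit it. The question itself makes no reference to a boundary, and we answer it in that generality.

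\begin{theorem}[Main theorem]\label{thm:main}
Let $N\ge1$, $0<s<1$, $1\le p<2_s^*$, and let $\Omega\subset\R^N$ be measurable with $0<|\Omega|<\infty$. The following are equivalent:
\textup{(i)} $\Omega$ is a local minimizer of $\lambda_{s,p}$;
\textup{(ii)} $\Omega$ is critical for $\lambda_{s,p}$;
\textup{(iii)} $\Omega$ is a ball up to a null set.
\end{theorem}

The endpoint $p=2_s^*<\infty$ must be excluded, since there the constant is the same for all open sets.

Behind Theorem~\ref{thm:main} is the overdetermined problem
\begin{equation}\label{eq:over}
(-\Delta)^su=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,\qquad \frac u{\delta^s}=C_0>0\ \text{ on }\partial\Omega,
\end{equation}
where $\delta=\dist(\cdot,\R^N\setminus\Omega)$. It has a weak form that makes sense for measurable sets. Let $F(t)=\int_0^tf$, and let $\Omega^\circ$ be the largest open set contained in $\Omega$ up to a null set. For $X\in C_c^\infty(\R^N;\R^N)$ set
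\[
\mathcal A(X)=\frac d{dt}\Big|_{t=0}[u\circ(\mathrm{id}+tX)^{-1}]_s^2 .
\]
A nonnegative $u\in\mathcal H^s(\Omega)\cap L^\infty(\R^N)$ is a \emph{weak solution} of \eqref{eq:over} if
\begin{gather}
\mathcal E_s(u,\varphi)=\int f(u)\varphi\quad\text{for }\varphi\in C_c^\infty(\Omega^\circ)\text{ and for }\varphi=\phi u,\ \phi\in C_c^\infty(\R^N),\label{eq:weak1}\\
\mathcal A(X)+\int\bigl(\Lambda\one_\Omega-2F(u)\bigr)\dv X=0\quad\text{for all }X,\label{eq:weak2}
\end{gather}
where $\Lambda=\Gamma(1+s)^2C_0^2$. Condition \eqref{eq:weak2} takes the place of $u/\delta^s=C_0$.

\begin{theorem}[Rigidity of the weak overdetermined problem]\label{thm:weak}
Let $f\in C([0,\infty))$ and let $\Omega\subset\R^N$ be measurable with $|\Omega|<\infty$. If \eqref{eq:over} has a nontrivial weak solution $u$, then $\Omega$ is a ball up to a null set, and $u$ is radial and nonincreasing about its center.
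\end{theorem}

\begin{theorem}[Rigidity of the pointwise overdetermined problem]\label{thm:point}
Let $f\in C([0,\infty))$ and let $\Omega\ne\emptyset$ be a bounded open set of finite perimeter, for instance a Lipschitz domain. Let $u\in H^s(\R^N)\cap C(\R^N)$ be nonnegative and locally Lipschitz in $\Omega$. Suppose that \eqref{eq:over} holds, with the equation understood in distributions and the last condition meaning that $u/\delta^s\to C_0$ as $\delta\to0$ in $\Omega$. Then $\Omega$ is a ball, and $u$ is radial and nonincreasing.
\end{theorem}

Theorem~\ref{thm:point} contains \cite[Theorem 1.2]{Deng}, where $\Omega$ is $C^3$ and $f$ is a sublinear power. For the Laplacian, Serrin's problem in rough domains is treated in \cite{FZ,DZ,DR}. The counterpart of Theorem~\ref{thm:main} for the perimeter is due to Delgadino and Maggi \cite{DMag}.

There are two main new ingredients. The first is an identity for the chords of the superlevel sets of $u$. It leads to
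\begin{equation}\label{eq:HK}
(N-2s)[u]_s^2-2N\int F(u)+N\Lambda\,|\{u>0\}|\ \ge\ \mathcal D\ \ge\ 0,
\end{equation}
where $\mathcal D$ measures how far parallel chords are from having their midpoints on one perpendicular hyperplane. By the Pohozaev identity the left side is nonpositive, so $\mathcal D=0$. Playing an inequality against the Pohozaev identity is Weinberger's scheme \cite{Wein}. The sign of $\mathcal D$ comes from the two-interval comparison that underlies continuous Steiner symmetrization \cite{Brock}, as used for nonlocal energies, also with regularized kernels, in \cite{CHVY,DV,DM}. The difference here is that each chord is weighted by its length. The total weight is then controlled by the volume, and no perimeter bound is needed.

The second ingredient produces the term $N\Lambda|\{u>0\}|$ without any boundary regularity. We follow a ray until $u$ first drops to a small level and rescale there. For almost every ray, each limit is a constant or a half-space solution. The proof uses Weiss's monotonicity formula \cite{Weiss} (see \cite{Allen} for the fractional setting), pairs $(v,\chi)$ as in Kriventsov--Weiss \cite{KW}, and the argument of Allard's strong constancy lemma \cite{Allard}. It also needs the estimate $u\in C^s$, which we derive from \eqref{eq:weak1}--\eqref{eq:weak2}. For optimal regularity in local non-minimizing problems, see \cite{DHN,Res}. The intermediate loss of a factor $\sqrt{\log}$ that we meet also appears in \cite{Res}.

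Section~2 passes from criticality to the weak problem. Section~3 studies blow-up limits, Section~4 proves the $C^s$ estimate, and Section~5 classifies blow-ups along lines. Section~6 contains the chord identity, and Section~7 proves the three theorems.

\section{The Variational Problem and the Weak Overdetermined Condition}

\subsection{Inner variations}

Let $u\in H^s(\R^N)$ and let $\Phi_t$ be a deformation with initial velocity $X$. A change of variables shows that $t\mapsto[u\circ\Phi_t^{-1}]_s^2$ is smooth, with derivative at $0$ equal to
\begin{equation}\label{eq:A}
\mathcal A(X)=\frac{c_{N,s}}2\iint\frac{(u(x)-u(\xi))^2}{|x-\xi|^{N+2s}}\,a_X(x,\xi)\,dx\,d\xi,
\end{equation}
where
\[
a_X(x,\xi)=\dv X(x)+\dv X(\xi)-(N+2s)\frac{(X(x)-X(\xi))\cdot(x-\xi)}{|x-\xi|^2}.
\]
Suppose that $u\in\mathcal H^s(\Omega)\cap L^\infty$ satisfies \eqref{eq:weak2} for some $\Lambda\in\R$. Take $X=\zeta(x/R)x$, where $\zeta$ is a cutoff equal to $1$ near $0$, and let $R\to\infty$. Dominated convergence gives the Pohozaev identity
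\begin{equation}\label{eq:poh}
(N-2s)[u]_s^2-2N\int F(u)+N\Lambda|\Omega|=0.
\end{equation}

\begin{proposition}[Criticality implies the weak overdetermined condition]\label{prop:crit}
Let $\Omega$ be critical for $\lambda_{s,p}$, and put $\lambda=\lambda_{s,p}(\Omega)$. Then \eqref{eq:lambda} has a nonnegative minimizer $u$, and $u$ is a weak solution of \eqref{eq:over} with $f(t)=\lambda t^{p-1}$ and some $C_0>0$. For $p=1$ this means $f\equiv\lambda$.
\end{proposition}

\begin{proof}
Fix $q$ with $\max\{2,p\}<q<2_s^*$. Since $|\Omega|<\infty$, we have $\|v\|_q\le C[v]_s$ on $\mathcal H^s(\Omega)$. The embedding into $L^p$ is compact, by Rellich's theorem in $B_R$ and H\"older's inequality in $\Omega\setminus B_R$. Hence $\lambda>0$ is attained by some $u\ge0$, and $\mathcal E_s(u,\varphi)=\int f(u)\varphi$ for all $\varphi\in\mathcal H^s(\Omega)$. (If $p=1$, use that $u$ maximizes $(\int v)^2/[v]_s^2$.) This includes \eqref{eq:weak1}.

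To see that $u$ is bounded, let $k\ge1$ and $w_j=(u-k(1-2^{-j}))_+$ for $j\ge1$. Where $w_{j+1}>0$ we have $\frac12\le u\le2^{j+1}w_j$. Testing with $w_{j+1}$ therefore gives $\|w_{j+1}\|_q^2\le C2^{qj}\|w_j\|_q^q$, with $C$ independent of $k$. For large $k$ the norm $\|w_1\|_q$ is small, so $\|w_j\|_q\to0$ and $u\le k$.

As $\one_\Omega$ is not constant, there is $Y\in C_c^\infty(\R^N;\R^N)$ with $\int_\Omega\dv Y=1$. Given $X$, the implicit function theorem yields a deformation $\Phi_t=\mathrm{id}+tX+\mu(t)Y$ that preserves $|\Omega|$, with $\mu'(0)=-\int_\Omega\dv X$. The Rayleigh quotient of $u\circ\Phi_t^{-1}$ is differentiable in $t$, equals $\lambda$ at $t=0$, and is at least $\lambda_{s,p}(\Phi_t(\Omega))\ge\lambda-o(|t|)$. Its derivative at $0$ thus vanishes. That derivative is $\ell(X+\mu'(0)Y)$, where $\ell(X)=\mathcal A(X)-2\int F(u)\dv X$. This proves \eqref{eq:weak2} with $\Lambda=-\ell(Y)$. Finally, \eqref{eq:poh} gives
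\[
N\Lambda|\Omega|=\lambda\Bigl(\frac{2N}p-N+2s\Bigr)>0.\qedhere
\]
\end{proof}

After multiplying $u$ by a constant and changing $f$ accordingly, we assume from now on that
\[
\Lambda=1,\qquad C_0=c_0:=\Gamma(1+s)^{-1}.
\]

\subsection{The extension}

We use the extension of Caffarelli and Silvestre \cite{CS}. Let $P_y^s(x)$ be the multiple of $y^{2s}(|x|^2+y^2)^{-(N+2s)/2}$ with integral $1$ in $x$. Extensions are denoted by capital letters: $V(x,y)=P^s_y*v(x)$ for $y>0$. Put
\[
\kappa_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)},\qquad dm=\kappa_sy^{1-2s}\,dx\,dy,
\]
and let $d\sigma$ be surface measure with the same weight. Then $\dv(y^{1-2s}\nabla V)=0$. If $v\in H^s(\R^N)$, then $V$ has least weighted energy among functions with trace $v$, and $\int\nabla V\cdot\nabla\Psi\,dm=\mathcal E_s(v,\Psi(\cdot,0))$ for $\Psi$ of finite energy.

Below, $\bX$ is a smooth compactly supported vector field on $\R^{N+1}$ with $\bX(x,0)=(X(x),0)$. Set
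\[
\mathcal S(V,\bX)=\int\Bigl(|\nabla V|^2\Bigl(\dv\bX+(1-2s)\frac{\bX_{N+1}}y\Bigr)-2\nabla V\cdot D\bX\,\nabla V\Bigr)dm .
\]
This is the derivative at $t=0$ of the weighted energy of $V\circ(\mathrm{id}+t\bX)^{-1}$. For $u\in H^s(\R^N)$ and $V=U$, that energy is at least $[u\circ(\mathrm{id}+tX)^{-1}]_s^2$, with equality at $t=0$. Hence
\begin{equation}\label{eq:AS}
\mathcal S(U,\bX)=\mathcal A(X).
\end{equation}
So, if $u$ is a weak solution, the triple $(v,g,G)=(u,f(u),\one_\Omega-2F(u))$ satisfies
\begin{align}
\int\nabla V\cdot\nabla(\phi V)\,dm&=\int_{\R^N}gv\,\phi(\cdot,0)&&\text{for all }\phi\in C_c^\infty(\R^{N+1}),\label{eq:O}\\
\mathcal S(V,\bX)+\int_{\R^N}G\dv X&=0&&\text{for all }\bX.\label{eq:I}
\end{align}
Whenever we impose these identities, we assume that $0\le v\le C(1+|x|)^s$, that $g,G\in L^\infty(\R^N)$, and that $\nabla V\in L^2(m)$ on bounded sets. They are preserved by the \emph{rescaling at $(x_0,r)$},
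\[
(v,g,G)\longmapsto(r^{-s}v,\ r^sg,\ G)(x_0+r\,\cdot),
\]
and by $(v,g,G)\mapsto(av,ag,a^2G)$ for $a>0$.

\subsection{Linear theory}

We recall some standard facts; see \cite{FR}. If $(-\Delta)^sv=g$ in $B_r(x)$, then
\begin{equation}\label{eq:int}
\|v\|_{L^\infty(B_{r/2}(x))}+r^s[v]_{C^s(B_{r/2}(x))}\le Cr^{2s}\Bigl(\|g\|_{\infty}+\int\frac{|v(\xi)|\,d\xi}{(r+|\xi-x|)^{N+2s}}\Bigr).
\end{equation}
Let $v$ be continuous with $|v|\le C(1+|x|)^s$. If $v$ is $s$-harmonic in $B_R(a)$, then it is smooth there, and
\begin{equation}\label{eq:poisson}
v(x)=c\int_{|\xi-a|>R}\Bigl(\frac{R^2-|x-a|^2}{|\xi-a|^2-R^2}\Bigr)^s\frac{v(\xi)}{|x-\xi|^N}\,d\xi,\qquad x\in B_R(a),
\end{equation}
with $c=c(N,s)>0$. If $v$ is $s$-harmonic in $\R^N$, it is constant. If $v$ is $s$-harmonic in the half-space $\Pi_\nu=\{x\cdot\nu>0\}$, $|\nu|=1$, and vanishes outside it, then $v$ is a multiple of $(x\cdot\nu)_+^s$ \cite{RS}. The extension of $(x\cdot\nu)_+^s$ is $h(x\cdot\nu,y)$, where
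\[
h(t,y)=\Bigl(\frac{t+\sqrt{t^2+y^2}}2\Bigr)^s .
\]

\section{Monotonicity, Compactness, and Global Solutions}

\subsection{The monotonicity formula and compactness}

Let $B_r^+(x)$ and $S_r(x)$ be the upper half-ball and upper half-sphere of radius $r$ about $(x,0)$. Write $\langle\psi\rangle=r^{-N}\int_{B_r(x)}\psi$, and define
\begin{gather*}
D(x,r)=r^{-N}\int_{B_r^+(x)}|\nabla V|^2dm,\qquad H(x,r)=r^{-N-1}\int_{S_r(x)}V^2d\sigma,\\
W_\gamma(x,r)=r^{2(s-\gamma)}\bigl(D-\gamma H+\langle G\rangle\bigr),\qquad W=W_s .
\end{gather*}
These are continuous in $x$ and locally absolutely continuous in $r$. The quantities $D$, $H$, $W$ are invariant under rescaling.

\begin{lemma}[Weiss formula]\label{lem:weiss}
If \eqref{eq:O} and \eqref{eq:I} hold, then for each center and a.e.\ $r$,
\begin{align}
rH'&=2\bigl(D-sH-\langle gv\rangle\bigr),\label{eq:H}\\
r^{1-2(s-\gamma)}W_\gamma'&=\frac2{r^{N+1}}\int_{S_r}(r\partial_rV-\gamma V)^2d\sigma+2(s-\gamma)\langle G\rangle-2\gamma\langle gv\rangle.\label{eq:W}
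\end{align}
\end{lemma}

\begin{proof}
Take the center to be $0$. Put $I=r^{-N}\int_{S_r}V\partial_rV\,d\sigma$ and $J=r^{1-N}\int_{S_r}(\partial_rV)^2d\sigma$. Differentiation gives $rH'=2I-2sH$. Let $\phi$ be radial and tend to the indicator of the ball of radius $r$. Then \eqref{eq:O} gives $D=I+\langle gv\rangle$, which proves \eqref{eq:H}. With $\bX$ equal to $\phi$ times the position vector, \eqref{eq:I} gives
\[
(N-2s)\int_{B_r^+}|\nabla V|^2dm+N\int_{B_r}G=r\int_{S_r}\bigl(|\nabla V|^2-2(\partial_rV)^2\bigr)d\sigma+r\int_{\partial B_r}G .
\]
In other words, $r(D+\langle G\rangle)'=2J-2sD$. The left side of \eqref{eq:W} therefore equals $2(J-2\gamma I+\gamma^2H)+2(s-\gamma)\langle G\rangle-2\gamma\langle gv\rangle$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:comp}
Let $v_k$ be continuous, with $0\le v_k\le C(1+|x|)^s$ and $v_k\to v$ locally uniformly. Assume that $(v_k,g_k)$ satisfies \eqref{eq:O}, that $(-\Delta)^sv_k=g_k$ in $\{v_k>0\}$, and that $\|g_k\|_\infty\to0$.
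\begin{enumerate}
\item[(a)] On bounded sets, $V_k\to V$ uniformly and $\nabla V_k\to\nabla V$ in $L^2(m)$. Moreover, $v$ is $s$-harmonic in $\{v>0\}$, and $(v,0)$ satisfies \eqref{eq:O}.
\item[(b)] Suppose also that $(v_k,G_k)$ satisfies \eqref{eq:I} and $\sup_k\|G_k\|_\infty<\infty$. Then a subsequence of $G_k$ converges a.e.\ to some $G$, and $(v,G)$ satisfies \eqref{eq:I}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The growth bound gives the uniform convergence of $V_k$ and lets us pass to the limit in the equation on $\{v>0\}$. Using \eqref{eq:O} with $\phi^2$ bounds $\nabla V_k$ in $L^2(m)$ on bounded sets, so $\nabla V_k\rightharpoonup\nabla V$ there. For $\eta>0$, the support of $\phi(V-\eta)_+$ meets $\{y=0\}$ in a compact subset of $\{v>0\}$, where $V$ has zero weighted normal derivative. Thus $\int\nabla V\cdot\nabla(\phi(V-\eta)_+)\,dm=0$, and letting $\eta\to0$ gives \eqref{eq:O} for $(v,0)$. Consequently
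\[
\int\phi|\nabla V_k|^2dm=-\int V_k\nabla V_k\cdot\nabla\phi\,dm+o(1)\longrightarrow-\int V\nabla V\cdot\nabla\phi\,dm=\int\phi|\nabla V|^2dm,
\]
and the convergence is strong.

(b) We follow Allard's argument. Along a subsequence $G_k\rightharpoonup G$ weakly-$*$, and \eqref{eq:I} passes to the limit by (a). Choose $\bX=(\zeta(y)X(x),0)$ with a cutoff $\zeta$ equal to $1$ near $0$. Then \eqref{eq:I} reads $\nabla G_k=\dv T_k+a_k$ in $\R^N$. The entries of $T_k$ and $a_k$ are weighted integrals in $y$ of quadratic expressions in $\nabla V_k$, so they converge in $L^1_{\rm loc}(\R^N)$.

Fix $\psi\in C_c^\infty(\R^N)$ and let $w_k=\psi(G_k-G)$. Then $\nabla w_k=\dv\widetilde T_k+\widetilde a_k$, where $\widetilde T_k\to0$ in $L^1$, $\widetilde a_k$ is bounded in $L^1$, and both are supported in $\operatorname{supp}\psi$. Hence
\[
w_k=(1-\Delta)^{-1}(w_k-\dv\widetilde a_k)-(1-\Delta)^{-1}\dv\dv\widetilde T_k .
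\]
The first term is precompact in $L^1$ by the Kolmogorov--Riesz criterion, because the kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,1}$. In particular, the second term is an $L^1$ function. The Calder\'on--Zygmund weak $(1,1)$ estimate, applied to its mollifications, bounds its weak-$L^1$ norm by $C\|\widetilde T_k\|_1\to0$. So a subsequence of $w_k$ converges in measure. The limit is $0$, since $w_k$ is bounded and $w_k\rightharpoonup0$. A diagonal argument finishes the proof.
\end{proof}

\subsection{Global solutions}

A \emph{global solution} is a pair $(v,\chi)$ with the following properties:
\begin{itemize}
\item $v\ge0$, $[v]_{C^s(\R^N)}<\infty$, and $v$ is $s$-harmonic in $\{v>0\}$;
\item $\chi$ takes values in $\{0,1\}$, and $\chi=1$ a.e.\ in $\{v>0\}$;
\item the triple $(v,0,\chi)$ satisfies \eqref{eq:O} and \eqref{eq:I}.
\end{itemize}
A \emph{half-space solution} is a translate of $(c_0(x\cdot\nu)_+^s,\one_{\Pi_\nu})$. The next lemma shows that it satisfies \eqref{eq:I}.

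\begin{lemma}[First variation of the flat profile]\label{lem:flat}
If $V=h(x\cdot\nu,y)$, then $\mathcal S(V,\bX)=-\Gamma(1+s)^2\int_{\Pi_\nu}\dv X$.
\end{lemma}

\begin{proof}
Let $\nu=e_1$ and $(x_1,y)=\rho(\cos\vartheta,\sin\vartheta)$. Then $V=\rho^s\cos^{2s}(\vartheta/2)$ and $\partial_1V=\partial_\rho V=sV/\rho$, so
\[
2\,\partial_1V\,\partial_\rho V-|\nabla V|^2\cos\vartheta=s^2\rho^{2s-2}\cos^{4s-2}(\vartheta/2).
\]
The integrand of $\mathcal S$, with its weight, is the divergence of $\kappa_sy^{1-2s}(|\nabla V|^2\bX-2(\bX\cdot\nabla V)\nabla V)$. Integrate over $\{\rho>\eps,\ y>\eta\}$. For fixed $\eps$, the flux through $\{y=\eta\}$ is $O(\eta^{2s}+\eta^{2-2s})$. Let $\eta\to0$ and then $\eps\to0$. Only $X_1$ contributes to the limit of the flux through $\{\rho=\eps\}$, which is
\[
\kappa_ss^22^{1-2s}\int_0^\pi\tan^{1-2s}\frac\vartheta2\,d\vartheta\int_{\{x_1=0\}}X_1=\Gamma(1+s)^2\int_{\{x_1=0\}}X_1 .
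\]
Here we used that the angular integral equals $\Gamma(s)\Gamma(1-s)$.
\end{proof}

\begin{lemma}[Cones]\label{lem:cone}
Let $(v,\chi)$ be a global solution with $v\not\equiv0$ and $W(0,\cdot)$ constant. Then $v$ is homogeneous of degree $s$, and $\chi(r\,\cdot)=\chi$ a.e.\ for each $r>0$. If also $v>0$ in $\Pi_\nu$, then $(v,\chi)=(c_0(x\cdot\nu)_+^s,\one_{\Pi_\nu})$ and $W(0,\cdot)=|B_1|/2$.
\end{lemma}

\begin{proof}
Homogeneity of $v$ follows from \eqref{eq:W}. Then both $\chi$ and $\chi(r\,\cdot)$ satisfy \eqref{eq:I} with the same $v$. Their difference is therefore constant, and it vanishes on $\{v>0\}$.

Suppose $v>0$ in $\Pi_\nu$. Apply \eqref{eq:poisson} in $B_R(R\nu)$ and let $R\to\infty$. By Fatou's lemma,
\[
\int_{\{\xi\cdot\nu<0\}}\frac{v(\xi)}{|\xi\cdot\nu|^s|\xi-\nu|^N}\,d\xi\le Cv(\nu)<\infty .
\]
By homogeneity, this integral diverges at infinity unless $v=0$ outside $\Pi_\nu$. Hence $v=\alpha(x\cdot\nu)_+^s$ with $\alpha>0$. By Lemma~\ref{lem:flat} and \eqref{eq:I}, the function $\chi-(\alpha/c_0)^2\one_{\Pi_\nu}$ is constant. As $\chi$ takes only the values $0$ and $1$, we get $\alpha=c_0$ and $\chi=\one_{\Pi_\nu}$. Finally, $D=sH$ by \eqref{eq:H}, so $W=\langle\chi\rangle=|B_1|/2$.
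\end{proof}

\begin{lemma}[Two rigidity properties]\label{lem:touch}
Let $(v,\chi)$ be a global solution.
\begin{enumerate}
\item[(a)] If $\chi=1$ a.e.\ in a connected open set $O$, then $v>0$ in $O$ or $v\equiv0$ in $O$. In particular, if $\chi=1$ a.e.\ in $\R^N$, then $v$ is constant.
\item[(b)] If $W(x,r)\le|B_1|/2$ for all $x$ and $r$, then $v$ is constant or $(v,\chi)$ is a half-space solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v(a)>0$ and that $z$ is a zero of $v$ nearest to $a$. Put $R=|a-z|$ and $\nu=(a-z)/R$. By \eqref{eq:poisson},
\[
v(x)\ge2^{-N}v(a)\bigl(1-|x-a|^2/R^2\bigr)^s\quad\text{in }B_R(a).
\]
By Lemma~\ref{lem:comp}, the rescalings at $(z,r_k)$ converge to a global solution for some $r_k\to0$. The limit is positive in $\Pi_\nu$. Since $W(z,\cdot)$ is nondecreasing, the Weiss energy of the limit at the origin is the constant $W(z,0+)$. By Lemma~\ref{lem:cone},
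\begin{equation}\label{eq:touch}
\chi(z+r_k\,\cdot)\to\one_{\Pi_\nu}\ \text{ a.e.},\qquad W(z,0+)=|B_1|/2 .
\end{equation}

If both alternatives in (a) fail, then $O$ contains a point of $\partial\{v>0\}$. Choosing $a$ close to it gives $z\in O$, which contradicts \eqref{eq:touch}. The last assertion of (a) follows from the Liouville theorem.

In (b), a nonconstant $v$ has a zero, again by the Liouville theorem. So $a$ and $z$ as above exist, and \eqref{eq:touch} makes $W(z,\cdot)$ constant. By Lemma~\ref{lem:cone}, $(v,\chi)$ is invariant under rescaling about $z$. It is therefore a translate of its blow-up.
\end{proof}

\section{Optimal H\"older Regularity}

In Sections 4--6, $u$ is a weak solution as in Theorem~\ref{thm:weak}, and constants may depend on $u$, $f$, and $\Omega$. Unless stated otherwise, $D,H,W_\gamma$ refer to the triple $(u,f(u),\one_\Omega-2F(u))$.

\begin{lemma}[A Poincar\'e inequality]\label{lem:poinc}
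If $z$ is a point of density one of $\{u=0\}$, then $D(z,r)\ge sH(z,r)$ for all small $r$.
\end{lemma}

\begin{proof}
Otherwise, rescaling and normalizing gives functions $V_k$ on $B_1^+$ with $H=1$ and $D<s$, whose traces on $B_1$ tend to $0$ in measure. The quantity $(D+H)^{1/2}$ is an equivalent norm on $H^1(B_1^+,m)$, and the trace maps into $L^2(B_1)$ and $L^2(S_1,\sigma)$ are compact; see \cite{FF}. A weak limit $V$ thus has $H=1$, $D\le s$, and zero trace on $B_1$. For functions vanishing near $\{y=0\}$,
\[
0\le\int_{B_1^+}\Bigl|\nabla V-\frac{2sV}y\,e_{N+1}\Bigr|^2dm=D-2s\kappa_s\int_{B_1^+}\partial_y\bigl(y^{-2s}V^2\bigr)\,dx\,dy=D-2sH .
\]
By density, $D\ge2sH$ for all functions with zero trace. This is a contradiction.
\end{proof}

\begin{proposition}[The $C^s$ estimate]\label{prop:holder}
The function $u$ has a representative with $[u]_{C^s(\R^N)}<\infty$.
\end{proposition}

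\begin{proof}
Let $Z$ be the closure of the set of density points of $\{u=0\}$. In the open set $\R^N\setminus Z$ we have $u>0$ a.e. This set therefore lies in $\Omega^\circ$, so $(-\Delta)^su=f(u)$ holds there. It has finite measure, so $d=\dist(\cdot,Z)$ is bounded. Since $u\ge0$, estimating $U$ from below on $S_r(z)\cap\{y\ge r/2\}$ gives, for all $z$ and $r$,
\begin{equation}\label{eq:tail}
r^{2s}\int\frac{u(\xi)\,d\xi}{(r+|\xi-z|)^{N+2s}}\le Cr^sH(z,r)^{1/2}.
\end{equation}

\emph{Step 1: logarithmic growth of $H$.} Let $z$ be a density point of $\{u=0\}$ and let $r\le1$. The constants below are independent of $z$. By \eqref{eq:W}, $W_{s/2}+Cr^s$ is nondecreasing. By Lemma~\ref{lem:poinc}, its limit at $r=0$ is nonnegative. Hence $D-\frac s2H\ge-C$, and \eqref{eq:H} gives $(r^sH)'\ge-Cr^{s-1}$. As $U$ is bounded, $H(z,1)\le C$, and so $H\le Cr^{-s}$. By \eqref{eq:tail},
\begin{equation}\label{eq:avg}
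\langle u\rangle\le Cr^{s/2}.
\end{equation}
Now \eqref{eq:W} with $\gamma=s$ shows that $W+Cr^{s/2}$ is nondecreasing. By Lemma~\ref{lem:poinc}, its limit at $0$ is at least $-C$. So $D-sH\ge-C$, and \eqref{eq:H} gives
\begin{equation}\label{eq:log}
H(z,r)\le H(z,R)+C\log(R/r),\qquad0<r\le R\le1.
\end{equation}
By continuity, \eqref{eq:avg} and \eqref{eq:log} hold for all $z\in Z$. In particular $u=0$ a.e.\ on $Z$, and we set $u=0$ on $Z$.

Let $C_1\ge1$ bound $H$ for all centers and all radii at least $1$, and put
\[
\theta(r)=\max\bigl\{C_1,\ \sup\{H(z,\rho):z\in Z,\ \rho\ge r\}\bigr\}.
\]
Then $\theta$ is finite and nonincreasing, and $\theta(r)\le\theta(R)+C\log(R/r)$ whenever $r\le R$.

\emph{Step 2: a modulus of continuity.} For $x\notin Z$, combine \eqref{eq:int} with \eqref{eq:tail} at a point of $Z$ nearest to $x$. With $d=d(x)$, this gives
\[
u(x)+d^s[u]_{C^s(B_{d/2}(x))}\le Cd^s\theta(d)^{1/2}.
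\]
It follows that
\begin{equation}\label{eq:mod}
|u(x)-u(\xi)|\le Cr^s\theta(r)^{1/2},\qquad r=|x-\xi| .
\end{equation}
Indeed, if $r<d(x)/2$, we use the seminorm bound. Otherwise $d(x),d(\xi)\le3r$, and we use the pointwise bound together with $d^s\theta(d)^{1/2}\le Cr^s\theta(r)^{1/2}$ for $d\le3r$.

\emph{Step 3: $\theta$ is bounded.} If not, there are $z_k\in Z$ and $r_k\to0$ with $\theta_k:=\theta(r_k)\to\infty$ and $H(z_k,r_k)\ge\theta_k/2$. Put $v_k=\theta_k^{-1/2}r_k^{-s}u(z_k+r_k\,\cdot)$. Then $v_k(0)=0$, and by \eqref{eq:mod},
\[
|v_k(x)-v_k(\xi)|\le C|x-\xi|^s\Bigl(1+\frac C{\theta_k}\log_+\frac1{|x-\xi|}\Bigr)^{1/2}.
\]
The corresponding $g_k$ and $G_k$ tend to $0$ uniformly. By Lemma~\ref{lem:comp}, a subsequence converges to some $v$ with $[v]_{C^s}<\infty$ that satisfies \eqref{eq:I} with $G=0$. Adding a constant to $G$ does not affect \eqref{eq:I}, so $(v,1)$ is a global solution. By Lemma~\ref{lem:touch}(a), $v\equiv v(0)=0$. But $H(0,1)\ge\frac12$ for $v$, a contradiction. The proposition now follows from \eqref{eq:mod}.
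\end{proof}

We work with this representative and record three consequences. First, $u\to0$ at infinity, and $(-\Delta)^su=f(u)$ in the open set $\{u>0\}\subset\Omega^\circ$.

Second, let $r_k\to0$ and $u(x_k)=O(r_k^s)$. Then $F(u(x_k+r_k\,\cdot))\to0$ locally uniformly. By Lemma~\ref{lem:comp}, a subsequence of the pairs $(r_k^{-s}u,\one_\Omega)(x_k+r_k\,\cdot)$ converges to a global solution, and the Weiss energies converge at every center and radius. We call the limit a \emph{blow-up at $(x_k,r_k)$}.

Third, \eqref{eq:W} gives
\begin{equation}\label{eq:almost}
W(x,r)\le W(x,R)+C(1+A)(R^s-r^s)\qquad\text{if }u(x)\le Ar^s\text{ and }r\le R .
\end{equation}
At a zero $z$ of $u$, the function $H(z,\cdot)$ is bounded. So $W(z,r)+Cr^s$ decreases to a finite limit $\Theta(z)$ as $r\downarrow0$.

\section{Blow-ups Along Almost Every Line}

For a unit vector $e$ and $0<\tau<u(x)$, let $b_e(x,\tau)$ be the first point of the ray $\{x+te:t>0\}$ at which $u=\tau$.

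\begin{proposition}[Classification along rays]\label{prop:ray}
Fix $e$. For a.e.\ $x\in\{u>0\}$ and every sequence $r_k\to0$, each blow-up $(v,\chi)$ at $(b_e(x,r_k^s),r_k)$ either has $v$ constant or is a half-space solution.
\end{proposition}

\begin{proof}
Let $e=e_1$, and write points as $(t,x')$. For small $\tau$, the point $b_e(x,\tau)$ does not change if $x$ is moved within its component of $\{u>0\}$ on the line. It therefore suffices to fix a rational $t_0$ and to treat $x=(t_0,x')$ for a.e.\ $x'$ in $A=\{x':u(t_0,x')>0\}$. If $N=1$, then $\R^{N-1}$ is a single point of mass one.

Since $|\{u>0\}|<\infty$, for a.e.\ $x'\in A$ the ray from $(t_0,x')$ contains a first zero $z(x')$ of $u$. The maps $z$ and $\Theta\circ z$ are Borel. By Lusin's theorem, almost all of $A$ is covered by countably many compact sets $A_0$ on which both are continuous. Fix one such set, and let $Z_0=z(A_0)$. By Dini's theorem,
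\begin{equation}\label{eq:dini}
W(z(\xi'),r)\to\Theta(z(\xi'))\quad\text{as }r\to0,\text{ uniformly for }\xi'\in A_0 .
\end{equation}
Let $x'\in A_0$ be a point of density one of $A_0$. Put $x=(t_0,x')$, $z_*=z(x')$, and $b_k=b_e(x,r_k^s)$, so that $b_k\to z_*$. Let $(v,\chi)$ be a blow-up at $(b_k,r_k)$. Let $\Sigma_k$ be the segment from $x$ to $b_k$, and let $d_k=\dist(\Sigma_k,Z_0)$. As $u\ge r_k^s$ on $\Sigma_k$, Proposition~\ref{prop:holder} gives
\[
cr_k\le d_k\le|b_k-z_*|\to0 .
\]

We claim that
\begin{equation}\label{eq:tube}
|B_{\rho_k}(q_k)\setminus\Omega|=o(\rho_k^N)\qquad\text{whenever }q_k\in\Sigma_k,\ q_k\to z_*,\ 0<\rho_k\le d_k .
\end{equation}
Let $k$ be large and let $(t,\xi')$ be a zero of $u$ in this ball, so that $t>t_0$. Both $(t_0,\xi')$ and $(t,\xi')$ lie in the convex set $\{\dist(\cdot,\Sigma_k)<d_k\}$, which does not meet $Z_0$. If $\xi'$ were in $A_0$, the point $z(\xi')\in Z_0$ would lie on the segment between them. Hence $\xi'\notin A_0$. Since $x'$ is a density point of $A_0$, the zeros of $u$ in the ball have measure $o(\rho_k^N)$. This proves \eqref{eq:tube}.

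After passing to a subsequence, there are two cases.

\emph{Case 1: $d_k/r_k\to\infty$.} Apply \eqref{eq:tube} with $q_k=b_k$ and $\rho_k=Rr_k$, for each $R>0$. We get $\chi=1$ a.e., so $v$ is constant by Lemma~\ref{lem:touch}(a).

\emph{Case 2: $d_k/r_k$ is bounded.} Choose $q_k\in\Sigma_k$ and $z_k\in Z_0$ with $|q_k-z_k|=d_k$. Continuity of $z$ on $A_0$ gives $z_k\to z_*$, hence also $q_k\to z_*$. We may assume that $(q_k-z_k)/d_k\to\nu$. Let $(w,\widetilde\chi)$ be a blow-up at $(z_k,d_k)$. By \eqref{eq:dini} and the continuity of $\Theta\circ z$ on $A_0$, its Weiss energy at the origin equals $\Theta(z_*)$ at every radius. Also $w(\nu)\ge\liminf(r_k/d_k)^s>0$. By \eqref{eq:tube}, $\widetilde\chi=1$ a.e.\ in $B_1(\nu)$.

The dilates of $B_1(\nu)$ cover $\Pi_\nu$, so Lemma~\ref{lem:cone} gives $\widetilde\chi=1$ a.e.\ in $\Pi_\nu$. By Lemma~\ref{lem:touch}(a), $w>0$ in $\Pi_\nu$. A second use of Lemma~\ref{lem:cone} gives
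\[
\Theta(z_*)=|B_1|/2 .
\]
Now fix $\xi\in\R^N$ and $\rho>0$. By \eqref{eq:almost}, for every $R>0$ the Weiss energy of $(v,\chi)$ at $(\xi,\rho)$ is
\[
\lim_kW(b_k+r_k\xi,\,r_k\rho)\le\lim_kW(b_k+r_k\xi,\,R)+C_{\xi,\rho}R^s=W(z_*,R)+C_{\xi,\rho}R^s .
\]
Letting $R\to0$ bounds it by $|B_1|/2$, and Lemma~\ref{lem:touch}(b) applies.
\end{proof}

\section{The Chord Identity and Its Boundary Term}

For $\eps>0$, let $K_\eps(z)=c_{N,s}(|z|^2+\eps^2)^{-(N+2s)/2}$. This equals $2s\kappa_s\eps^{-2s}P^s_\eps(z)$, so
\begin{equation}\label{eq:L}
L_\eps u(x):=\int(u(x)-u(\xi))K_\eps(x-\xi)\,d\xi=2s\kappa_s\,\frac{u(x)-U(x,\eps)}{\eps^{2s}}.
\end{equation}
For a unit vector $e$ and a bounded continuous function $g$, define
\[
M_e(g)=\int_{\{u>0\}}\int_0^{u(x)}\bigl[g(b_e(x,\tau))+g(b_{-e}(x,\tau))\bigr]\,d\tau\,dx .
\]
We evaluate $M_e(L_\eps u)$ in two ways.

\subsection{Dilating the chords}

Use coordinates $(t,x')$ with $t=x\cdot e$. A \emph{chord} is a triple $(\tau,x',I)$, where $\tau>0$ and $I=(t_-,t_+)$ is a component of $\{t:u(t,x')>\tau\}$. Let $\mu$ be the measure on chords obtained by summing over $I$ and integrating in $d\tau\,dx'$. By Fubini's theorem,
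\begin{equation}\label{eq:chords}
\int ug=\int\Bigl(\int_Ig(t,x')\,dt\Bigr)d\mu,\qquad M_e(g)=\int|I|\bigl(g(t_-,x')+g(t_+,x')\bigr)\,d\mu .
\end{equation}

\begin{lemma}[Chord identity]\label{lem:chord}
Let $\widetilde K_{\eps,e}(z)=2K_\eps(z)+(z\cdot e)\,\partial_eK_\eps(z)$. Then
\begin{equation}\label{eq:chord}
M_e(L_\eps u)+\mathcal D_e(\eps)=\frac12\iint(u(x)-u(\xi))^2\,\widetilde K_{\eps,e}(x-\xi)\,dx\,d\xi,
\end{equation}
where $\mathcal D_e(\eps)$ is nonnegative and nonincreasing in $\eps$. If $\mathcal D_e(1)=0$, there is $t_e\in\R$ such that, for each $x'$, $u(t,x')$ is a nonincreasing function of $|t-t_e|$.
\end{lemma}

\begin{proof}
Take two chords $(\tau,x',I)$ and $(\bar\tau,\xi',J)$. Let $l,\bar l$ be their half-lengths, and let $a$ be the midpoint of $I$ minus that of $J$. Put $k(t)=K_\eps(t,x'-\xi')$ and
\[
E(l,\bar l,a)=\int_I\int_Jk(t-\bar t)\,d\bar t\,dt=\int_\R k(t)\,\omega(t-a)\,dt,\qquad\omega=\one_{(-l,l)}*\one_{(-\bar l,\bar l)} .
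\]
Differentiating $E(\rho l,\rho\bar l,\rho a)$ at $\rho=1$ gives
\begin{equation}\label{eq:euler}
l\,\partial_lE+\bar l\,\partial_{\bar l}E+a\,\partial_aE=\int_I\int_J\widetilde K_{\eps,e}(t-\bar t,x'-\xi')\,d\bar t\,dt .
\end{equation}
Both $k$ and $\omega$ are even, and they are nonincreasing on $(0,\infty)$. Therefore
\begin{equation}\label{eq:sign}
-a\,\partial_aE=|a|\int_0^\infty|k'(t)|\bigl(\omega(t-|a|)-\omega(t+|a|)\bigr)\,dt\ge0 .
\end{equation}
This is positive when $a\ne0$, because the integrand is positive for $t$ slightly below $|a|+l+\bar l$. It is nonincreasing in $\eps$, because $|k'|$ is. Define $\mathcal D_e(\eps)$ as the integral of \eqref{eq:sign} with respect to $\mu\otimes\mu$.

Now integrate \eqref{eq:euler} with respect to $\mu\otimes\mu$. We have
\[
l\,\partial_lE=\frac{|I|}2\int_J\bigl(k(t_--\bar t)+k(t_+-\bar t)\bigr)\,d\bar t .
\]
So, by \eqref{eq:chords}, each of the first two terms contributes $\frac12M_e(K_\eps*u)$. These terms and the right side are absolutely integrable, since $u\in L^1$ and the kernels are bounded. Hence
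\[
M_e(K_\eps*u)-\mathcal D_e(\eps)=\iint u(x)u(\xi)\,\widetilde K_{\eps,e}(x-\xi)\,dx\,d\xi .
\]
Moreover, $L_\eps u=\|K_\eps\|_1u-K_\eps*u$, $M_e(u)=\int u^2$, and $\int\widetilde K_{\eps,e}=\|K_\eps\|_1$. Together these give \eqref{eq:chord}.

If $\mathcal D_e(1)=0$, then $a=0$ for almost every pair of chords. So almost all chords have the same midpoint $t_e$. For a.e.\ $(\tau,x')$, the set $\{t:u(t,x')>\tau\}$ is then empty or a single interval centered at $t_e$. The layer-cake formula and the continuity of $u$ give the last assertion.
\end{proof}

\subsection{The boundary term}

\begin{lemma}[Bounds for the regularized operator]\label{lem:bound}
If $u(b)=\tau>0$, then $L_\eps u(b)\to f(\tau)$ as $\eps\to0$, and
\begin{equation}\label{eq:bound}
|L_\eps u(b)|\le C+C\eps^{-s}\min\bigl\{1,(\tau\eps^{-s})^{1-2/s}\bigr\},
\end{equation}
with $C$ independent of $b$ and $\eps$.
\end{lemma}

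\begin{proof}
The bound $|L_\eps u|\le C\eps^{-s}$ follows from $u\in C^s$. For the rest we use the conjugate Poisson formula $-\kappa_sy^{1-2s}\partial_yU=P_y^{1-s}*(-\Delta)^su$; see \cite{CS}. By \eqref{eq:L},
\begin{equation}\label{eq:conj}
L_\eps u(b)=\frac{2s}{\eps^{2s}}\int_0^\eps y^{2s-1}\bigl(P_y^{1-s}*(-\Delta)^su\bigr)(b)\,dy .
\end{equation}
Translate so that $b=0$. Then $u>0$ in $B_\rho$ with $\rho=c\tau^{1/s}$. Fix a cutoff $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Put $\psi_y=(1-\zeta(\cdot/\rho))P_y^{1-s}$. Then
\[
\bigl(P_y^{1-s}*(-\Delta)^su\bigr)(0)=\int\zeta(\cdot/\rho)P_y^{1-s}f(u)+\int(u-u(0))\,(-\Delta)^s\psi_y .
\]
The first integral is bounded and tends to $f(\tau)$ as $y\to0$. For $j\le2$ and all $y>0$ we have $|D^j\psi_y(x)|\le Cy^{2-2s}(\rho+|x|)^{-N-2+2s-j}$. Therefore
\[
|(-\Delta)^s\psi_y(x)|\le C(y/\rho)^{2-2s}(\rho+|x|)^{-N-2s}.
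\]
Since $u\in C^s$, the second integral is at most $Cy^{2-2s}\rho^{s-2}$ in absolute value. Inserting this in \eqref{eq:conj} proves both claims.
\end{proof}

\begin{proposition}[Lower bound for the chord average]\label{prop:lower}
For every unit vector $e$,
\[
\liminf_{\eps\to0}M_e(L_\eps u)\ge2\int F(u)-|\{u>0\}| .
\]
\end{proposition}

\begin{proof}
Put $Q_\eps(x)=\int_0^{u(x)}L_\eps u(b_e(x,\tau))\,d\tau$. Since $1-2/s<-1$, \eqref{eq:bound} shows that $Q_\eps$ is bounded uniformly in $x$ and $\eps$. The set $\{u>0\}$ has finite measure. By Fatou's lemma, applied for $e$ and for $-e$, it suffices to prove that
\begin{equation}\label{eq:ray}
\liminf_{\eps\to0}Q_\eps(x)\ge F(u(x))-\tfrac12
\end{equation}
at each $x$ where the conclusion of Proposition~\ref{prop:ray} holds.

Fix $R>1$ and $0<\eta<u(x)$, and split the integral at $\tau=R\eps^s$ and $\tau=\eta$. By Lemma~\ref{lem:bound}, the part over $(\eta,u(x))$ tends to $F(u(x))-F(\eta)$. The part over $(R\eps^s,\eta)$ is at most $C\eta+CR^{2-2/s}$ in absolute value. The remaining part is
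\begin{equation}\label{eq:layer}
\int_0^R\eps^sL_\eps u\bigl(b_e(x,\beta\eps^s)\bigr)\,d\beta,
\end{equation}
and its integrand is uniformly bounded.

Fix $\beta>0$ and let $v_\eps=\eps^{-s}u(b_e(x,\beta\eps^s)+\eps\,\cdot)$. By \eqref{eq:L}, the integrand equals $2s\kappa_s(v_\eps(0)-V_\eps(0,1))$. Define $t>0$ by $\beta=c_0t^s$. Proposition~\ref{prop:ray}, with $r=\beta^{1/s}\eps$, shows that each subsequential limit of $v_\eps$ is the constant $\beta$ or a function $\xi\mapsto c_0(\xi\cdot\nu+t)_+^s$. So each limit point of the integrand is $0$ or $-j(\beta)$, where
\[
j(\beta)=2s\kappa_sc_0\bigl(h(t,1)-t^s\bigr)\ge0 .
\]
By Fatou's lemma, the lower limit of \eqref{eq:layer} is at least $-\int_0^\infty j$.

To compute this integral, write $\alpha=t^s$, $h=h(t,1)$, and $w=(t+\sqrt{t^2+1})^{-2}$. Then $h^2=4^{-s}w^{-s}$ and $\alpha/h=(1-w)^s$. We have
\[
(h-\alpha)\,d\alpha=\tfrac12h^2\,d(\alpha/h)+\tfrac12\,d\bigl(\alpha(h-\alpha)\bigr),
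\]
and $\alpha(h-\alpha)\to0$ both as $t\to0$ and as $t\to\infty$. Hence
\[
\int_0^\infty j(\beta)\,d\beta=s^2\kappa_sc_0^2\,4^{-s}\int_0^1w^{-s}(1-w)^{s-1}dw=\tfrac12c_0^2\,\Gamma(1+s)^2=\tfrac12 .
\]
Letting $\eta\to0$ and $R\to\infty$ proves \eqref{eq:ray}.
\end{proof}

\section{The Pohozaev Identity and Ball Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $e_1,\dots,e_N$ be any orthonormal basis. The kernels
\[
\sum_i\widetilde K_{\eps,e_i}=2NK_\eps+z\cdot\nabla K_\eps
\]
are bounded in absolute value by $C|z|^{-N-2s}$, and they converge to $(N-2s)c_{N,s}|z|^{-N-2s}$ as $\eps\to0$. Sum \eqref{eq:chord} over the basis, use $\mathcal D_{e_i}(\eps)\ge\mathcal D_{e_i}(1)$, and let $\eps\to0$. Proposition~\ref{prop:lower} gives
\[
\sum_i\mathcal D_{e_i}(1)\le(N-2s)[u]_s^2-2N\int F(u)+N|\{u>0\}|,
\]
which is \eqref{eq:HK}. By \eqref{eq:poh}, the right side equals $N(|\{u>0\}|-|\Omega|)\le0$. Therefore $\Omega=\{u>0\}$ up to a null set, and $\mathcal D_e(1)=0$ for every unit vector $e$.

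By Lemma~\ref{lem:chord}, $u$ is symmetric about a hyperplane in each direction and is nonincreasing away from it. All these hyperplanes pass through the centroid of the bounded open set $\{u>\frac12\max u\}$. So $u$ is radial and nonincreasing about that point. The set $\{u>0\}$ has finite measure and is thus a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We show that $\Omega^\circ=\Omega$ and that $u$ is a weak solution. Theorem~\ref{thm:weak} then gives the result. Normalize so that $C_0=c_0$. From $u\le C\delta^s$ and \eqref{eq:int} we get $[u]_{C^s(\R^N)}<\infty$. Testing the equation with $\phi(u-\eta)_+$ and letting $\eta\to0$ gives \eqref{eq:weak1} for $\varphi=\phi u$, and hence \eqref{eq:O}.

\emph{Step 1: all boundary blow-ups are half-space solutions.} Let $z_k\in\partial\Omega$ and $r_k\to0$. Along a subsequence, $\delta(z_k+r_k\,\cdot)/r_k\to\dist(\cdot,K)$ locally uniformly, for a closed set $K\ni0$. By the boundary condition, the rescalings of $u$ converge to $v=c_0\dist(\cdot,K)^s$, which is $s$-harmonic outside $K$.

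Suppose $K\ne\R^N$. Then $\dist(\cdot,K)$ is smooth outside $K$, so nearest points in $K$ are unique. By Motzkin's theorem, $K$ is convex. Take $x\notin K$, its nearest point $\bar x\in K$, and $\nu=(x-\bar x)/|x-\bar x|$. The function $v-c_0((\cdot-\bar x)\cdot\nu)_+^s$ is nonnegative, is $s$-harmonic near $x$, and vanishes at $x$. It thus vanishes identically, and $K$ is a half-space.

Apply this with $r_k=\delta(x_k)$, where $x_k\in\Omega$ and $z_k$ is a boundary point nearest to $x_k$. It shows that for each $x\in\Omega$ with $\delta(x)$ small, there is $x^*$ with $|x^*-x|\le2\delta(x)$ and $\delta(x^*)\ge2\delta(x)$. By iteration, for all small $r$, each point of $\overline\Omega$ is within distance $4r$ of $\{\delta\ge r\}$.

Return to arbitrary $z_k$ and $r_k$. By the last statement, every limit of points of $(\overline\Omega-z_k)/r_k$ lies in the closure of $\R^N\setminus K$. This applies to the origin, so $\R^N\setminus K=\Pi_\nu$ for some $\nu$. It also gives $\one_\Omega(z_k+r_k\,\cdot)\to\one_{\Pi_\nu}$ a.e.

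In particular, $|\Omega\cap B_r(z)|/|B_r|\to\frac12$ uniformly for $z\in\partial\Omega$. Hence $\Omega^\circ=\Omega$, and \eqref{eq:weak1} holds. By the relative isoperimetric inequality,
\begin{equation}\label{eq:per}
\operatorname{Per}(\Omega;B_r(z))\ge cr^{N-1}\qquad\text{for }z\in\partial\Omega\text{ and small }r .
\end{equation}

\emph{Step 2: variations away from the boundary.} Let $\mathcal V(X)$ be the left side of \eqref{eq:weak2}. Suppose that the support of $X$ does not meet $\partial\Omega$, and put $u_t=u\circ(\mathrm{id}+tX)^{-1}$. Then $u_t-u$ is Lipschitz with compact support in $\Omega$, so
\[
[u_t]_s^2-[u]_s^2\ge2\mathcal E_s(u,u_t-u)=2\int f(u)(u_t-u).
\]
Both sides vanish at $t=0$ and are differentiable there. Their derivatives therefore agree:
\[
\mathcal A(X)=-2\int f(u)\,X\cdot\nabla u=2\int F(u)\dv X .
\]
Since $\int_\Omega\dv X=0$, we get $\mathcal V(X)=0$.

\emph{Step 3: general variations.} Fix $\psi\in C_c^\infty(\R^N)$ with $\sum_{n\in\mathbb Z^N}\psi(\cdot-n)=1$. Given $X$ and a small $r>0$, put $X_n=\psi(\cdot/r-n)X$. By Step~2, $\mathcal V(X_n)=0$ unless the support of $X_n$ contains a point $z_n\in\partial\Omega$. By \eqref{eq:per} and the finiteness of the perimeter, there are $O(r^{1-N})$ such indices.

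The fields $Y_n=X_n(z_n+r\,\cdot)$ are bounded in $C^2$ and supported in a fixed ball. By \eqref{eq:AS}, $r^{1-N}\mathcal V(X_n)$ is the left side of \eqref{eq:I} for the triple rescaled at $(z_n,r)$ and the field $(\zeta(y)Y_n(x),0)$, where $\zeta$ is a fixed cutoff. By Step~1, Lemma~\ref{lem:comp}(a), and Lemma~\ref{lem:flat}, this tends to $0$ as $r\to0$, uniformly in $n$. Summing over $n$ gives $\mathcal V(X)=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Clearly (i) implies (ii). By Proposition~\ref{prop:crit} and Theorem~\ref{thm:weak}, (ii) implies (iii). Symmetric decreasing rearrangement preserves $L^p$ norms and does not increase $[\,\cdot\,]_s$ \cite{AL}. So balls minimize $\lambda_{s,p}$ among all measurable sets of the same measure, and (iii) implies (i).
\end{proof}

\begin{remark}[The space $\mathcal H_0^s(\Omega)$]\label{rem:closure}
Let $\Omega$ be open with finite positive measure, and define $\lambda_{s,p}$ with $\mathcal H_0^s(\Omega)$ in place of $\mathcal H^s(\Omega)$. If $\Omega^\circ=\Omega$, the proof of Proposition~\ref{prop:crit} applies unchanged, so a critical $\Omega$ is a ball. This covers every open set that is the interior of its closure.

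For this variant some condition is needed, because $\mathcal H_0^s$ detects null sets of positive capacity. Take $N=p=1$, $s>\frac12$, and $\Omega=(-1,0)\cup(0,1)$. Its volume-preserving images are translates of $(-1,a)\cup(a,1)$. The constant is a smooth even function of $a$, so $\Omega$ is critical, although its extremal function vanishes at $0$. We do not decide whether open sets with such slits can be local minimizers for the $\mathcal H_0^s$ variant.
\end{remark}

\end{document}
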